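\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Zp}{\mathbb{Z}_{p}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cZ}{\mathcal{Z}}
\begin{document}

\title{On the finite axiomatizability of free soluble pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Call a profinite group \emph{finitely axiomatizable}, or \emph{FA}, if up to isomorphism it is the only profinite model of some first-order sentence of group theory. Nies, Segal and Tent \cite{NST} asked whether the non-abelian free pro-$p$ groups of finite rank are FA. Their results cover the non-abelian free nilpotent pro-$p$ groups, and Segal \cite{S1} proved that the non-abelian free metabelian pro-$p$ groups of finite rank are FA. In \cite{S2} he added the free centre-by-metabelian and the free $\mathfrak{N}_{2}$-by-abelian pro-$p$ groups of rank $2$, and left open the free $\mathfrak{N}_{c}$-by-abelian groups in general. (Here $\mathfrak{N}_{c}$ is the variety of nilpotent groups of class at most $c$.)

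We do not settle the question about absolutely free groups, but we remove the restrictions on rank, class and derived length. Let $F$ be the free pro-$p$ group of finite rank $d$. Given positive integers $c_{1},\ldots,c_{l}$, put
\[
P_{0}=F,\qquad P_{i}=\gamma_{c_{i}+1}(P_{i-1})\quad(1\leq i\leq l).
\]

\begin{theorem}
\label{main}For every prime $p$, all $d,l\geq2$ and all $c_{1},\ldots,c_{l}\geq1$, the free polynilpotent pro-$p$ group $F/P_{l}$ is FA in the class of all profinite groups. So is the free centre-by-polynilpotent pro-$p$ group $F/[P_{l},F]$.
\end{theorem}

When every $c_{i}$ is $1$ we get the free soluble pro-$p$ groups of arbitrary derived length $l\geq 2$. When $l=2$ and $c_{1}=1$ we get all the free $\mathfrak{N}_{c}$-by-abelian pro-$p$ groups. The theorem extends to many insoluble varieties, as explained at the end of the paper.

We deduce it from a result on interpretations. Write
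\[
\cZ=(\Zp;+,\cdot,\NN)
\]
for the ring of $p$-adic integers with a predicate for the natural numbers. This is a form of second-order arithmetic. Roughly speaking, a pro-$p$ group is \emph{describable} if a presentation for it can be specified in $\cZ$ without parameters; the definition is in Section \ref{red}.

\begin{theorem}
\label{biint}Let $Q$ be a finitely generated torsion-free pro-$p$ group with a non-trivial abelian normal subgroup. Let $G$ be one of the following:
\begin{enumerate}
\item[(a)] the pro-$p$ wreath product $\Zp^{(m)}\,\overline{\wr}\,Q=\Zp[[Q]]^{(m)}\rtimes Q$, where $m\geq1$;
\item[(b)] the group $F/\gamma_{c+1}(P)$, where $c\geq1$, $P\neq1$ and $F/P\cong Q$.
\end{enumerate}
Then $G$ is bi-interpretable with $\cZ$, using parameters. It is FA if and only if it is describable.
\end{theorem}

That the groups in (a) are FA for abelian $Q$ is Theorem 2 of \cite{S1}. That paper also suggests that free metabelian pro-$p$ groups may be bi-interpretable with the ring $\Zp$. They are not. The ring $\Zp$ has a decidable theory (Ax--Kochen, Ershov), so it does not interpret $(\NN;+,\cdot)$, even with parameters, and we obtain

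\begin{corollary}
None of the groups in Theorem \ref{biint} is interpretable in the ring $\Zp$.
\end{corollary}

The route from bi-interpretability to finite axiomatizability is due to Khelif \cite{Kh}, and was adapted to profinite groups in \cite{NST}. Among abstract groups, bi-interpretability with $\mathbb{Z}$ is known for free metabelian groups \cite{Kh}, \cite{KMS} and for wreath products of free abelian groups \cite{KMO}; our use of congruences modulo powers of $t-1$ follows the practice in that setting. The main point here is in Section \ref{codes}. A version of G\"{o}del's Chinese remainder coding records any finite sequence of elements of $G$ up to a small error. This suffices for evaluating arbitrary words, because errors lying in an open normal subgroup do not accumulate.

In profinite groups, generation, commutator subgroups and lower central terms are meant topologically unless we say `abstract'. Modules are right modules, $x^{y}=y^{-1}xy$ and $[x,y]=x^{-1}x^{y}$. `Definable' allows parameters, and `$\emptyset$-definable' does not. By Serre's theorem (\cite{DDMS}, Thm.\ 1.17), every abstract homomorphism from a finitely generated pro-$p$ group to a profinite group is continuous.

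\section{A reduction\label{red}}

Every recursively enumerable relation on $\NN$ is $\emptyset$-definable in $\cZ$. Hence so is the function giving the $n$th digit of a $p$-adic integer. In $\cZ$ we can therefore quantify over sequences of natural numbers, and over sequences of such sequences.

Let $x_{1},\ldots,x_{d}$ be a basis of $F$, and let $\Gamma$ be the abstract free group on this basis. Put $F_{0}=F$ and let $F_{n+1}$ be the Frattini subgroup of $F_{n}$. The $F_{n}$ are open normal subgroups forming a base of neighbourhoods of $1$, and the finite group $F/F_{n}$ can be computed from $n$ as a quotient of $\Gamma$. The group $F_{n+1}$ is abstractly generated by the commutators and $p$th powers of elements of $F_{n}$ (\cite{DDMS}, Cor.\ 1.20), so each $F_{n}$ is an abstract verbal subgroup of $F$.

Represent $w\in F$ by the sequences $(v_{n})$ in $\Gamma$ such that $v_{n}\in wF_{n}$ for all $n$. This interprets $F$ in $\cZ$ without parameters, together with the elements $x_{i}$ and the relation `$w\in F_{n}$'. An element $w$ lies in the closed subgroup generated by a set $X$ exactly when, for every $n$, some finite product of elements of $X^{\pm1}$ lies in $wF_{n}$. Thus
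\begin{equation}
\text{a $\emptyset$-definable subset of $F$ generates a $\emptyset$-definable closed subgroup.} \label{gen}
\end{equation}
Let the elements $z\in\Zp$ code the sequences in $F$, and let $K_{z}$ be the closed normal subgroup generated by the sequence with code $z$. Every closed normal subgroup of $F$ is of this form, and the relation `$w\in K_{z}$' is $\emptyset$-definable.

A pro-$p$ group $G$ is \emph{describable} if, for some $d$, there is a non-empty $\emptyset$-definable set $D\subseteq\Zp$ with $F/K_{z}\cong G$ for all $z\in D$. For instance, $F/K$ is describable whenever $K$ is $\emptyset$-definable: take $D=\{z\mid K_{z}=K\}$.

As in \cite{NST}, we call a subgroup \emph{definably closed} if it has a defining formula that defines a closed set in every profinite group, for all values of the parameters.

\begin{proposition}
\label{reduction}Let $G$ be a finitely generated pro-$p$ group with a definably closed subgroup $T=\overline{\langle t\rangle}\cong\Zp$. Identify $\lambda\in\Zp$ with $t^{\lambda}$, and assume that
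\begin{enumerate}
\item[(i)] the multiplication of $\Zp$ and the subset $\NN$ are definable in $G$, so that $\cZ$ and $F$ are interpreted in $G$;
\item[(ii)] for each $d$, every epimorphism $\pi:F\rightarrow G$ is definable in $G$.
\end{enumerate}
Then $G$ is bi-interpretable with $\cZ$, and $G$ is FA if and only if it is describable.
\end{proposition}

\begin{proof}
Choose $\pi$, with kernel $K$, and $w\in F$ with $w\pi=t$. Interpret $G$ in $\cZ$ as $F/K$. The isomorphism $F/K\rightarrow G$ is definable in $G$ by (ii). The isomorphism from $\cZ$ to its copy inside $F/K$ is $\lambda\mapsto w^{\lambda}K$. It is definable in $\cZ$, because $w^{\lambda}\in w^{k}F_{n}$ whenever $k\in\NN$ and $k\equiv\lambda\pmod{p^{n}}$. This proves the first claim.

If a sentence $\sigma$ characterizes $G$ among profinite groups, then the set $D=\{z\mid F/K_{z}\models\sigma\}$ shows that $G$ is describable.

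Conversely, suppose that $D$ describes $G$, and choose $\pi$ with kernel $K_{z}$ for some $z\in D$. Fix formulae defining $T$, its multiplication, $\NN$ and $\pi$, and replace their parameters by variables $\mathbf{y}$. In an arbitrary group $H$ these formulae define, in terms of $\mathbf{y}$, a set $A$, a relation `product', a set $B$ and a relation $\rho$. Let $\sigma(\mathbf{y})$ say the following.
\begin{enumerate}
\item $A$ is an abelian subgroup. With the group operation as addition and the given product, it is an integral domain in which $p\neq0$ and $|A/pA|=p$.
\item $B\subseteq A$, and $\lambda\in A$ belongs to $B$ if and only if $\lambda=0$ or $\lambda-1\in B$.
\item For each $\nu\in B$, some non-zero $\mu\in A$ is divisible by every non-zero $\kappa\in B$ such that $\nu-\kappa\in B$.
\item The formulae interpreting $F$ in $\cZ$, when read in $(A,B)$, yield a group, and $\rho$ is a homomorphism from this group onto $H$ with kernel $K_{z}$ for some $z\in D$ (again read in $(A,B)$).
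\end{enumerate}
Then $G\models\exists\mathbf{y}\,\sigma(\mathbf{y})$; for 3 take $\mu=\nu!$.

Suppose that $\sigma(\mathbf{y})$ holds for some tuple in a profinite group $H$. Then $A$ is closed, so it is the direct sum of its pro-$p$ part and its pro-$p^{\prime}$ part. These are $\bigcap_{p\nmid k}kA$ and $\bigcap_{j}p^{j}A$ respectively, so both are ideals. The first is non-zero as $pA\neq A$. Since $A$ is a domain, the second is zero. So $A$ is a pro-$p$ group, and by 1 it is infinite and topologically generated by the identity of the ring. The additive isomorphism $\Zp\rightarrow A$ sending $1$ to $1$ respects products modulo each $p^{j}A$, and is therefore a ring isomorphism.

By 2 we have $\NN\subseteq B$. If $\nu\in B\smallsetminus\NN$, then 2 gives $\nu-k\in B$ for all $k\in\NN$, and 3 gives a non-zero $p$-adic integer divisible by every positive integer. This is impossible, so $(A,B)\cong\cZ$. Now 4 has its intended meaning, and $H\cong F/K_{z}\cong G$.
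\end{proof}

\section{Module lemmas\label{mod}}

Call a finitely generated pro-$p$ group $G$ \emph{admissible} if it has closed normal subgroups
\[
N=N_{1}>N_{2}>\cdots>N_{c+1}=1\qquad(c\geq1)
\]
with the following properties.
\begin{enumerate}
\item[A1] For each $k\leq c$ we have $[N_{k},N]\leq N_{k+1}$, and $V_{k}=N_{k}/N_{k+1}$ is torsion-free.
\item[A2] No element of $G\smallsetminus N$ fixes a non-zero element of any $V_{k}/pV_{k}$.
\item[A3] $G/N$ has a non-trivial abelian normal subgroup.
\item[A4] $T=\overline{\langle t\rangle}$ is definably closed for some $t\in G\smallsetminus N$.
\end{enumerate}
This section and the next two are devoted to

\begin{proposition}
\label{adm}Every admissible group satisfies the hypotheses of Proposition \ref{reduction}.
\end{proposition}

Fix an admissible group $G$. An automorphism of $p$-power order of a non-zero $\Fp$-space has a non-zero fixed vector, so A2 implies that $G/N$ is torsion-free. In particular $T\cong\Zp$ and $T\cap N=1$.

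\begin{lemma}
\label{layer}Let $\theta=s-1-\alpha$, where $s\in G\smallsetminus N$ and $\alpha\in p\Zp$. Then $\theta$ is injective on $V_{k}$, and $V_{k}/V_{k}\theta$ is a torsion-free $\Zp$-module.
\end{lemma}

\begin{proof}
By A2, $v\theta\in pV_{k}$ implies $v\in pV_{k}$. As $V_{k}$ is torsion-free, the kernel of $\theta$ is therefore $p$-divisible, hence zero. If $pv^{\prime}=v\theta$, then $v=pv^{\prime\prime}$ for some $v^{\prime\prime}$, and $v^{\prime}=v^{\prime\prime}\theta$.
\end{proof}

It follows that $\mathrm{C}_{N}(s)=1$ for all $s\in G\smallsetminus N$. Hence $G$ has trivial centre, and $N=\mathrm{C}_{G}(a)$ for $1\neq a\in N_{c}$. So $N$ is definable.

We need an abelian substitute for $N$. When $c=1$, as for free soluble groups and wreath products, the next lemma holds with $L=N$ and $r=1$.

\begin{lemma}
\label{lie}There are an integer $r\geq1$, a definable closed subset $L\subseteq N$ and a definable operation $+$ on $L$ such that
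\begin{enumerate}
\item[(i)] $(L,+)$ is an abelian pro-$p$ group, and a $\Zp[[G]]$-module under conjugation;
\item[(ii)] $x^{r}\in L$ for all $x\in N$;
\item[(iii)] $L_{k}=L\cap N_{k}$ is a submodule, and the natural map $L_{k}\rightarrow V_{k}$ is a module homomorphism with kernel $L_{k+1}$ whose image contains $rV_{k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The abstract group $N$ is torsion-free and nilpotent of class at most $c$. By the Mal'cev correspondence (\cite{K}, Chs.\ 9 and 10), its divisible hull $\mathfrak{n}$ is functorially a Lie algebra over $\mathbb{Q}$, with group multiplication given by the Campbell--Hausdorff formula. In particular $x^{j}=jx$ for $j\in\mathbb{Z}$.

In the divisible hull of the free nilpotent group of class $c$ on $x,y$, the Mal'cev coordinates of $jx+y$ are polynomials in $j$ with rational coefficients, and they take integer values at $j=0$. Let $r$ be a common denominator for the coefficients. Then the coordinates of $rx+y$ are integers, so
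\[
rx+y=\omega(x,y)
\]
for some group word $\omega$. This identity then holds throughout $\mathfrak{n}$. For $x,y,z\in N$ we deduce that
\begin{equation}
x+y=z\iff\omega(x,y^{r})=z^{r}. \label{sum}
\end{equation}

Put $L=\{x\in\mathfrak{n}\mid x+N=N\}$. This is a $G$-invariant additive subgroup of $\mathfrak{n}$, contained in $N$. By (\ref{sum}), $L$ and its addition are definable. By (\ref{sum}) and compactness, $L$ is closed and its addition has closed graph, so is continuous. Thus $(L,+)$ is profinite, and it is pro-$p$ because $p^{j}x=x^{p^{j}}$ tends to $0$. This gives (i). For $x,y\in N$ we have $\pm rx+y=\omega(x^{\pm1},y)\in N$, which gives (ii).

The divisible hull $\mathfrak{n}_{k}$ of $N_{k}$ is an ideal of $\mathfrak{n}$, and $N\cap\mathfrak{n}_{k}=N_{k}$ because $N/N_{k}$ is torsion-free. Sum and product agree on the abelian factor $\mathfrak{n}_{k}/\mathfrak{n}_{k+1}$. Together with (ii) this gives (iii).
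\end{proof}

\begin{lemma}
\label{pure}Let $\theta$ be as in Lemma \ref{layer}, and let $m\in L$.
\begin{enumerate}
\item[(i)] If $m\theta\in L_{k}$ then $m\in L_{k}$. In particular, $\theta$ is injective on $L$.
\item[(ii)] If $\nu m\in L\theta$ for some positive integer $\nu$, then $r^{c}m\in L\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because each $L_{j}/L_{j+1}$ embeds in $V_{j}$.

For (ii) we show, by downward induction on $k$, that $r^{c+1-k}m\in L\theta$ if also $m\in L_{k}$. The case $k=c+1$ is trivial. Let $k\leq c$. By (i), $\nu m\in L_{k}\theta$, so Lemma \ref{layer} shows that the image of $m$ in $V_{k}$ is $v\theta$ for some $v$. Choose $m^{\prime}\in L_{k}$ with image $rv$. Then $m_{1}=rm-m^{\prime}\theta$ lies in $L_{k+1}$ and $\nu m_{1}\in L\theta$. By induction $r^{c-k}m_{1}\in L\theta$, and the claim follows.
\end{proof}

Set
\[
L(n)=L(t^{p^{n}}-1)+p^{n}L.
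\]
These are closed additive subgroups, decreasing with $n$. Each open submodule of $L$ contains one of them, so
\begin{equation}
\bigcap_{n}L(n)=0. \label{small}
\end{equation}

Write $\tau=t-1$. Since $V_{1}$ is a non-zero pro-$p$ module for the pro-$p$ group $T$, there exists $v\in V_{1}\smallsetminus(pV_{1}+V_{1}\tau)$. Fix $e\in L$ with image $rv$. For each $\alpha\in p\Zp$, the element $v$ is non-zero in the torsion-free module $V_{1}/V_{1}(\tau-\alpha)$. Hence
\begin{equation}
\lambda e\in L(\tau-\alpha)\Longrightarrow\lambda=0\qquad(\lambda\in\Zp,~\alpha\in p\Zp). \label{e}
\end{equation}

\begin{lemma}
\label{zeros}For $0\neq m\in L$ the set
\[
\Sigma(m)=\{\lambda\in\Zp\mid m\in L(\tau-p\lambda)\}
\]
is finite. Every finite subset of $\Zp$ arises in this way.
\end{lemma}

\begin{proof}
Say $m\in L_{k}\smallsetminus L_{k+1}$, and let $\overline{m}\neq0$ be its image in $V=V_{k}$. If $\Sigma(m)$ is infinite, Lemma \ref{pure}(i) provides distinct $\alpha_{1},\alpha_{2},\ldots\in p\Zp$ with $\overline{m}\in V(\tau-\alpha_{i})$ for all $i$. Put $f_{j}(X)=\prod_{i\leq j}(X-\alpha_{i})$. If $\overline{m}=v^{\prime}f_{j}(\tau)$, then $f_{j}(\alpha_{j+1})v^{\prime}\in V(\tau-\alpha_{j+1})$, so $v^{\prime}\in V(\tau-\alpha_{j+1})$ by Lemma \ref{layer}. By induction $\overline{m}\in Vf_{j}(\tau)$ for all $j$. But $f_{j}(\tau)\rightarrow0$ in $\Zp[[T]]=\Zp[[\tau]]$, so $\overline{m}=0$, a contradiction.

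If $S\subseteq\Zp$ is finite, then $m=e\prod_{\lambda\in S}(\tau-p\lambda)$ is non-zero, and $\Sigma(m)=S$ by (\ref{e}).
\end{proof}

\section{Defining arithmetic}

As before, $\lambda\in\Zp$ is identified with $t^{\lambda}\in T$.

\begin{lemma}
\label{arith}The multiplication of $\Zp$, the scalar multiplication $\Zp\times L\rightarrow L$ and the subset $\NN$ of $\Zp$ are definable in $G$.
\end{lemma}

\begin{proof}
In $\Zp[[\tau]]$ we have
\[
(t^{\lambda}-1)(t^{\mu}-1)-(t^{\nu}-1)\tau\equiv(\lambda\mu-\nu)\tau^{2}\pmod{\tau^{3}}.
\]
Since $\tau$ is injective on $L$, (\ref{e}) shows that
\[
\lambda\mu=\nu\iff e(t^{\lambda}-1)(t^{\mu}-1)-e(t^{\nu}-1)\tau\in L\tau^{3}.
\]
The right side is a first-order condition on $t^{\lambda},t^{\mu},t^{\nu}$. So multiplication is definable, and with it the map $(s,\lambda)\mapsto s^{\lambda}$ on $T\times\Zp$.

For $1\neq s\in T$ and $m,m^{\prime}\in L$, the injectivity of $s-1$ similarly gives
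\[
\lambda m-m^{\prime}\in L(s-1)\iff m(s^{\lambda}-1)-m^{\prime}(s-1)\in L(s-1)^{2}.
\]
By (\ref{small}), the left side holds for all such $s$ exactly when $m^{\prime}=\lambda m$. So scalar multiplication is definable.

The relation `$\lambda\in\Sigma(m)$' is now definable, and Lemma \ref{zeros} lets us quantify over the finite subsets of $\Zp$. We finish with a device of R.~M.~Robinson \cite{R}: $\lambda\in\NN$ if and only if $\lambda$ belongs to a finite set $S$ such that $\mu-1\in S$ whenever $0\neq\mu\in S$.
\end{proof}

This establishes hypothesis (i) of Proposition \ref{reduction}.

\section{Coding sequences\label{codes}}

Using A3, fix $u\in G\smallsetminus N$ such that $[u^{g},u]\in N$ for all $g\in G$. Define
\[
\varepsilon:G\rightarrow L^{(2)}=L\oplus L,\qquad g\varepsilon=(e^{g},\,[u^{g},u]^{r}).
\]
This map is definable and continuous.

\begin{lemma}
\label{embed}The map $\varepsilon$ is injective.
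\end{lemma}

\begin{proof}
Suppose that $g\varepsilon=h\varepsilon$ and $g\neq h$. Then $hg^{-1}$ fixes $e\neq0$, so it lies in $N$. Thus $h=ga$ with $a\in N_{k}\smallsetminus N_{k+1}$ for some $k$. Also $[u^{h},u]=[u^{g},u]$, because $r$th roots are unique in $N$.

Put $y=u^{g}$, so that $u^{h}=y[y,a]$. Since $[y,u]\in N$ centralizes $V_{k}$, we have
\[
[u^{h},u]=[y,u]^{[y,a]}\,[[y,a],u]\equiv[y,u]\,[[y,a],u]\pmod{N_{k+1}}.
\]
So $[[y,a],u]$ has image $0$ in $V_{k}$. But this image is $\overline{a}(1-y)(u-1)$, where $\overline{a}\neq0$ is the image of $a$. As $y,u\notin N$, this contradicts Lemma \ref{layer}.
\end{proof}

A \emph{code} is a pair $\xi=(b,\nu)$ with $b\in L^{(2)}$ and $0\neq\nu\in\NN$. For $n\geq1$ and $i\in\NN$ put
\begin{align*}
\theta_{n,i}&=t^{p^{n}}-1-p^{n}i,\\
S_{n}(\xi,i)&=\{g\in G\mid b-\nu\cdot g\varepsilon\in L^{(2)}\theta_{n,i}\}.
\end{align*}
By Lemma \ref{arith}, `$g\in S_{n}(\xi,i)$' is a definable relation in $g,n,\xi,i$.

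\begin{proposition}
\label{beta}
\begin{enumerate}
\item[(i)] For any $n\geq1$ and $g_{0},\ldots,g_{k}\in G$ there is a code $\xi$ such that $g_{i}\in S_{n}(\xi,i)$ for $0\leq i\leq k$.
\item[(ii)] For each open normal subgroup $U$ of $G$ there exists $n(U)$ such that, when $n\geq n(U)$, every set $S_{n}(\xi,i)$ is contained in a single coset of $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Clearing denominators in Lagrange's formula gives a positive integer $\nu$ and $f_{0},\ldots,f_{k}\in\mathbb{Z}[X]$ with $f_{j}(p^{n}i)=\nu\delta_{ij}$ for $0\leq i,j\leq k$. Then $f_{j}(t^{p^{n}}-1)\equiv\nu\delta_{ij}$ modulo $\theta_{n,i}$. So we may take $\xi=(b,\nu)$ with
\[
b=\sum_{j=0}^{k}(g_{j}\varepsilon)f_{j}(t^{p^{n}}-1).
\]

(ii) Let
\[
E_{n}=\{(g,h)\in G\times G\mid r^{c}(g\varepsilon-h\varepsilon)\in L(n)\oplus L(n)\}.
\]
These sets are closed and decrease with $n$. Their intersection is the diagonal, by (\ref{small}), Lemma \ref{embed} and the fact that $L$ is torsion-free. By compactness, for all large $n$ the set $E_{n}$ lies in the open set $\{(g,h)\mid gU=hU\}$.

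Now let $g,h\in S_{n}(\xi,i)$, where $\xi=(b,\nu)$. Then $\nu(g\varepsilon-h\varepsilon)\in L^{(2)}\theta_{n,i}$, so $r^{c}(g\varepsilon-h\varepsilon)\in L^{(2)}\theta_{n,i}$ by Lemma \ref{pure}(ii). As $L\theta_{n,i}\subseteq L(n)$, we get $(g,h)\in E_{n}$, whatever $\xi$ and $i$ may be.
\end{proof}

Let $\pi:F\rightarrow G$ be an epimorphism. Consider a group word
\[
W=y_{j_{1}}^{\eta_{1}}\cdots y_{j_{k}}^{\eta_{k}}\qquad(\eta_{i}=\pm1)
\]
in variables $y_{1},y_{2},\ldots$. A \emph{value} of $W$ will mean an element of $F$ obtained by substituting $x_{j}$ for $y_{j}$ when $j\leq d$, and arbitrary elements of $F$ for the other variables. Call $g\in G$ an \emph{$n$-value} of $W$ if there are codes $\xi,\zeta$ such that
\begin{itemize}
\item $x_{j}\pi\in S_{n}(\xi,j)$ for $1\leq j\leq d$;
\item $1\in S_{n}(\zeta,0)$ and $g\in S_{n}(\zeta,k)$;
\item for $1\leq i\leq k$ there exist $a\in S_{n}(\zeta,i-1)$ and $h\in S_{n}(\xi,j_{i})$ with $ah^{\eta_{i}}\in S_{n}(\zeta,i)$.
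\end{itemize}
Representing words by natural numbers, we see that this is a definable relation in $g,n,W$.

If $f$ is a value of $W$, then $f\pi$ is an $n$-value of $W$ for every $n$. Indeed, by Proposition \ref{beta}(i) we can let $\xi$ code the images of the substituted elements, and $\zeta$ the images of the partial products.

In the other direction, suppose that $g$ is an $n$-value of $W$ and $n\geq n(U)$. Put $h_{j}=x_{j}\pi$ for $j\leq d$, and choose $h_{j}\in S_{n}(\xi,j)$ for each other variable $y_{j}$ occurring in $W$. Proposition \ref{beta}(ii) and induction on $i$ give
\[
S_{n}(\zeta,i)\subseteq h_{j_{1}}^{\eta_{1}}\cdots h_{j_{i}}^{\eta_{i}}U.
\]
Since $\pi$ is surjective, it follows that
\begin{equation}
g\in(f\pi)U\quad\text{for some value $f$ of $W$.} \label{approx}
\end{equation}

\begin{lemma}
\label{graph}Let $w\in F$ and $g\in G$. Then $g=w\pi$ if and only if for every $n\geq1$ there is a word $W$ such that all values of $W$ lie in $wF_{n}$ and $g$ is an $n$-value of $W$.
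\end{lemma}

\begin{proof}
Suppose that $g=w\pi$. Given $n$, write $w=v(x_{1},\ldots,x_{d})f$ with $v\in\Gamma$ and $f\in F_{n}$. As $F_{n}$ is an abstract verbal subgroup, $f$ is a value of some word $W_{0}$ in $y_{d+1},y_{d+2},\ldots$ whose values all lie in $F_{n}$. Then $W=v(y_{1},\ldots,y_{d})W_{0}$ has the required properties.

Conversely, suppose that the condition holds, and let $U$ be an open normal subgroup of $G$. Choose $n\geq n(U)$ with $F_{n}\pi\leq U$. Then (\ref{approx}) gives $g\in(w\pi)U$. As $U$ was arbitrary, $g=w\pi$.
\end{proof}

Whether all values of $W$ lie in $wF_{n}$ is decided by a computation in $F/F_{n}$, so this condition is definable in $\cZ$. Lemma \ref{graph} therefore defines $\pi$ in $G$, and Proposition \ref{adm} is proved.

\section{Wreath products}

To prove Theorem \ref{biint} we have only to check that the groups in question are admissible. Both cases use two standard properties of completed group algebras.

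\begin{lemma}
\label{alg}Let $X$ be a pro-$p$ group and let $x,y\in X$.
\begin{enumerate}
\item[(i)] If $x$ has infinite order, then right multiplication by $x$ fixes no non-zero element of $\Fp[[X]]$.
\item[(ii)] $y-1\in\Zp[[X]](x-1)$ if and only if $y\in\overline{\langle x\rangle}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $fx=f$, and let $U$ be open and normal in $X$. Choose a non-trivial power $x^{\prime}$ of $x$ in $U$, and an open normal subgroup $U^{\prime}\leq U$ of $X$ with $x^{\prime}\notin U^{\prime}$. The coefficients of $f$ in $\Fp[X/U^{\prime}]$ are constant on the orbits of $\langle x^{\prime}\rangle$. Each orbit has length divisible by $p$ and lies in one coset of $U$. So $f$ maps to $0$ in $\Fp[X/U]$, for every $U$.

(ii) The natural map onto the permutation module $\Zp[[X/\overline{\langle x\rangle}]]$ kills $\Zp[[X]](x-1)$, and it kills $y-1$ only if $y\in\overline{\langle x\rangle}$. The converse follows from the binomial expansion of $x^{\lambda}$.
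\end{proof}

Let $G=N\rtimes Q$ with $N=\Zp[[Q]]^{(m)}$, and take $c=1$. Conditions A1 and A3 are clear, and A2 follows from Lemma \ref{alg}(i). Choose $1\neq t\in Q$ and an element $a$ of a free basis of $N$. Then $\mathrm{C}_{G}(a)=N$, and $\mathrm{C}_{G}(t)\leq Q$ because $\mathrm{C}_{N}(t)=1$. By Lemma \ref{alg}(ii), the subgroup $\overline{\langle t\rangle}$ consists of the $g\in G$ satisfying
\[
[g,t]=1~\wedge~\exists b\,\bigl([a,b]=1\wedge[a,g]=[b,t]\bigr).
\]
By compactness this formula defines a closed set in any profinite group. So A4 holds, and Theorem \ref{biint}(a) follows.

\section{Free polynilpotent groups}

Now let $G=F/\gamma_{c+1}(P)$ and $Q=F/P$ be as in Theorem \ref{biint}(b). Put $N_{k}=\gamma_{k}(P)/\gamma_{c+1}(P)$, discarding repeated terms if there are any. Condition A3 holds by hypothesis. For A1 and A2 we recall two facts; compare \cite{S2}, \S 3.

First, $P$ is a free pro-$p$ group (\cite{RZ}, Cor.\ 7.7.5). Consequently $V_{k}=\gamma_{k}(P)/\gamma_{k+1}(P)$ is torsion-free, and sending commutators to Lie brackets embeds $V_{k}/pV_{k}$ in the $k$th completed tensor power of $V_{1}/pV_{1}$ over $\Fp$. For free pro-$p$ groups of finite rank this follows from the theorem of Magnus and Witt that the lower central factors form a free Lie algebra, together with the embedding of a free Lie algebra in the tensor algebra (see \cite{L}). The general case follows on writing $P$ as an inverse limit of free pro-$p$ groups of finite rank. The embedding respects the action of $Q$, which is diagonal on the tensor power.

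Second, the Magnus embedding gives an exact sequence of $Q$-modules
\[
0\rightarrow V_{1}\rightarrow\Zp[[Q]]^{(d)}\rightarrow\Zp[[Q]]\rightarrow\Zp\rightarrow0
\]
(\cite{NSW}, \S 5.6). As $\Zp[[Q]]$ has no $p$-torsion, $V_{1}/pV_{1}$ embeds in $\Fp[[Q]]^{(d)}$.

Thus $V_{k}/pV_{k}$ embeds in a direct sum of $d^{k}$ copies of $\Fp[[Q^{(k)}]]$, where $q\in Q$ acts as right multiplication by $(q,\ldots,q)$. Since $Q$ is torsion-free, Lemma \ref{alg}(i) gives A2.

For A4 we may assume that $x_{1}\notin P$. Let $t$ be the image of $x_{1}$ in $G$. Let $\partial:F\rightarrow\Zp[[Q]]$ be the continuous Fox derivation determined by
\[
\partial(vw)=\partial(v)w+\partial(w),\qquad\partial(x_{1})=1,\qquad\partial(x_{i})=0\quad(i>1).
\]
Its restriction to $P$ is a homomorphism, so it vanishes on $\gamma_{2}(P)$ and is well defined on $G$. If $g\in G$ commutes with $t$, then comparing $\partial(tg)$ with $\partial(gt)$ gives
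\[
g-1=\partial(g)(t-1)\quad\text{in }\Zp[[Q]].
\]
By Lemma \ref{alg}(ii), $g\in\overline{\langle t\rangle}N$. As $\mathrm{C}_{N}(t)=1$, we conclude that $\overline{\langle t\rangle}=\mathrm{C}_{G}(t)$, which is definably closed. So $G$ is admissible, and Theorem \ref{biint} is proved.

\medskip

For the first part of Theorem \ref{main}, take $P=P_{l-1}$ and $c=c_{l}$. We have $P\neq1$ because $F$ is insoluble. The group $F/P$ is soluble and non-trivial, so it has a non-trivial abelian normal subgroup. It is torsion-free because each $P_{i-1}/P_{i}$ is. Finally, every $P_{i}$ is $\emptyset$-definable in $\cZ$, by (\ref{gen}) and induction. So $F/P_{l}$ is describable, and Theorem \ref{biint} shows that it is FA.

\section{Central extensions}

The second part of Theorem \ref{main} is the case $K=P_{l}$ of the following result. The step that excludes primes other than $p$ is taken from \cite{S2}, \S 2.

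\begin{proposition}
\label{central}Let $K\leq F^{\prime}$ be a $\emptyset$-definable closed normal subgroup of $F$ such that $F/K$ is admissible. Then $F/[K,F]$ is FA.
\end{proposition}

\begin{proof}
Let $\sigma(\mathbf{y})$ be the formula constructed in the proof of Proposition \ref{reduction} for the natural map $F\rightarrow F/K$, with $D=\{z\mid K_{z}=K\}$. Suppose that $H$ is a profinite group with centre $Z$, and that a tuple in $H/Z$ satisfies $\sigma$. By that proof, our formulae interpret $\cZ$ and $F$ in $H/Z$, and define an epimorphism $\rho:F\rightarrow H/Z$ with kernel $K$. For $\mathbf{w}=(w_{1},\ldots,w_{d})\in F^{(d)}$ put
\[
\beta(\mathbf{w})=[a_{1},h_{1}]\cdots[a_{d},h_{d}],\qquad\text{where }a_{i}Z=w_{i}\rho,\quad h_{i}Z=x_{i}\rho.
\]
This does not depend on the choice of the $a_{i}$ and $h_{i}$, so $\beta$ is a definable map into $H$. The subgroup $[K,F]$ is $\emptyset$-definable in $\cZ$ by (\ref{gen}). Hence there is a sentence $\chi$ saying that some tuple in $H/Z$ satisfies $\sigma$ and that, for this tuple,
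\begin{enumerate}
\item every element of $Z$ is of the form $\beta(\mathbf{w})$;
\item if $\beta(\mathbf{w})=1$ then $[w_{1},x_{1}]\cdots[w_{d},x_{d}]\in[K,F]$.
\end{enumerate}
Every element of $F^{\prime}$ has the form $[w_{1},x_{1}]\cdots[w_{d},x_{d}]$ (\cite{DDMS}, proof of Prop.\ 1.19). The centre of $F/[K,F]$ is $K/[K,F]$, because $F/K$ has trivial centre. So $F/[K,F]\models\chi$.

Let $H$ be any profinite model of $\chi$, and put $H_{0}=\overline{\langle h_{1},\ldots,h_{d}\rangle}$. Then $H=H_{0}Z$, so 1 gives $Z\leq H^{\prime}=H_{0}^{\prime}$, whence $H=H_{0}$. Being a central extension of a pro-$p$ group, $H$ is the direct product of a pro-$p$ group and a central pro-$p^{\prime}$ group. The second factor lies in $H^{\prime}$, so it is trivial.

There is therefore an epimorphism $\phi:F\rightarrow H$ with $x_{i}\phi=h_{i}$ for all $i$. It lifts $\rho$, so $K$ is the inverse image of $Z$, and
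\[
[K,F]\leq\ker\phi\leq K\leq F^{\prime}.
\]
Given $w\in\ker\phi$, write $w=[w_{1},x_{1}]\cdots[w_{d},x_{d}]$. Then $\beta(\mathbf{w})=w\phi=1$, and 2 gives $w\in[K,F]$. Hence $H\cong F/[K,F]$.
\end{proof}

\noindent\textbf{Remark.} Let $\mathfrak{W}$ be any variety defined by finitely many laws, other than the variety of all groups, and let $b,c\geq1$. Then both parts of Theorem \ref{main} hold for the product variety $\mathfrak{N}_{c}\mathfrak{N}_{b}\mathfrak{W}$.

To see this, let $R$ be the closed verbal subgroup of $F$ belonging to $\mathfrak{W}$, and put $P=\gamma_{b+1}(R)$. Since $d\geq2$, the group $R\cap\Gamma$ is non-abelian and free, so $P\neq1$. The centre of $R/P$ is a non-trivial abelian normal subgroup of $F/P$. If $g\in F$ has finite order modulo $P$, then it has finite order in the abelianization of the free pro-$p$ group $E=\overline{\langle g\rangle}R$, so $g\in E^{\prime}\leq R$. As $R/P$ is torsion-free, $g\in P$. Thus $F/P$ is torsion-free, and $F/\gamma_{c+1}(P)$ is admissible. Since $\gamma_{c+1}(P)$ is $\emptyset$-definable by (\ref{gen}), Theorem \ref{biint} and Proposition \ref{central} apply.

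\end{document}
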